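\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{Floating in several liquids:\\ flexibility and rigidity in Ulam's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulam asked whether a homogeneous solid that floats in equilibrium in every position must be a ball. We study solids that have this property in several liquids.

Our main result is an $h$-principle. Fix a dimension $n\ge2$ and finitely many relative densities, none equal to $1/2$. Then every star body is a Hausdorff limit of star bodies that float in every position at each of these densities. These solids are topological balls with continuous radial function, and they can be chosen without any symmetry. The proof relates the floating condition to a wave equation and uses convex integration.

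We also consider intervals of densities. A convex body that floats in every position for an interval of densities is a ball. In even dimensions, an arbitrary solid that does so for all densities near $1/2$ is spherically symmetric. In odd dimensions this is false: we construct counterexamples bounded by finitely many spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

Problem 19 of the Scottish Book \cite{SB}, due to Ulam, asks whether the ball is the only solid of uniform density that floats in equilibrium in every position. The answer may depend on the dimension, on the class of solids allowed, and on the density $\delta\in(0,1)$ of the solid relative to the liquid. We first recall what is known.

\paragraph{The plane and tire tracks.}
The boundary of a smooth convex planar solution is a Zindler curve, that is, a curve in bicycle correspondence with itself; see Bor, Levi, Perline and Tabachnikov \cite{BLPT}, whose paper was the starting point of this one. For $\delta=1/2$, Auerbach \cite{Au} found solutions depending on an arbitrary function. For other densities the known solutions are much more special. Wegner \cite{We1} found families of them, and it is shown in \cite{BLPT} that his curves are solitons of the planar filament equation. For some values of the parameters the disc is the only convex solution \cite{BMO,AKZ}. Fractal planar solutions are the subject of the recent paper \cite{MR}.

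\paragraph{Higher dimensions.}
For $n\ge3$, the rigorous results known to us about a single density concern $\delta=1/2$. A centrally symmetric convex solution is then a ball (Schneider \cite{Sc}, Falconer \cite{Fa}; see also \cite{FSWZ}). Without central symmetry there are other solutions: bodies of revolution were found by V\'arkonyi \cite{Va}, and strictly convex ones, in all dimensions, by Ryabogin \cite{Ry1}. For $\delta\ne1/2$, Wegner \cite{We2} studied deformations of the three-dimensional ball by formal power series.

Cavities make the problem too easy when $\delta\neq1/2$. One can hollow out a small region near the center of a ball, keeping the centroid in place, and the water plane never meets it. A natural class without cavities is that of \emph{star bodies}, the sets
\[
\{\rho\theta \mid \theta\in S^{n-1},\ 0\le\rho\le R(\theta)\}
\]
with a positive continuous radial function $R$.

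\paragraph{Several liquids.}
The shape of a star body is one function on the sphere, and floating in every position at one density is one equation on the sphere. Floating at two densities is therefore an overdetermined problem, and one expects the ball to be its only solution. It is known that a convex body that floats in every position for a sequence of densities tending to zero is a ball \cite{Ry2}.

For star bodies this count is misleading. We prove (Theorem \ref{thm:main}) that
\begin{quote}
\emph{for every $n\ge2$ and every finite set of densities other than $1/2$, the star bodies in $\R^n$ that float in every position at all these densities are dense among all star bodies in the Hausdorff metric.}
\end{quote}
For example, there is a topological ball in $\R^3$, as close to a cube as we please, that floats in every position at each of the densities $0.1$, $0.3$ and $0.8$.

Our solids are strongly corrugated. We claim neither convexity nor any regularity beyond continuity of the radial function. In particular, the theorem does not decide the problem for convex or smooth bodies, and it does not classify Zindler curves.

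\paragraph{The method.}
We first allow the solid to be porous, so that the floating condition becomes linear, and then trade porosity for fine corrugations. This is the scheme of convex integration, which goes back to Nash \cite{Na}; we use it in the form of a linear relaxation followed by oscillations, as in \cite{DS}. The linear problem is solved by a differential operator, as in the classical construction of functions invisible to finitely many X-rays \cite{SSW}.

Here the operator turns out to be a product of wave operators in which the radius plays the role of time. Angular oscillations are not characteristic for it, so they produce very small errors. Since the factors are hyperbolic, these errors can be moved into the part of the solid that is still porous. Thus the floating condition holds exactly at every stage.

\paragraph{Plan of the paper.}
In Section \ref{sec:wave} we write the floating condition in linear form and introduce the wave operators. Section \ref{sec:flex} contains the $h$-principle (Theorem \ref{thm:h}) and the main result (Theorem \ref{thm:main}).

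Section \ref{sec:rigid} deals with infinitely many densities. Theorem \ref{thm:infinite} shows that finiteness is essential to our construction, and implies that a convex body floating for an interval of densities is a ball. Theorem \ref{thm:even} says that, for even $n$, any solid floating for all densities near $1/2$ is spherically symmetric. Section \ref{sec:shells} shows that this fails for all odd $n\ge 3$ (Theorem \ref{thm:odd}). The appendix contains the proof of the analytic tool that moves the errors (Proposition \ref{prop:sweep}).

\section{The floating condition and a wave equation}\label{sec:wave}

\subsection{The potential of a solid}

A \emph{solid} is a compact set $K\subset\R^n$, $n\geq 2$, of positive volume $|K|$. A unit vector $\xi$ indicates the downward direction, so that the water occupies a half-space $x\cdot\xi>r$.

\begin{definition}
A solid $K$ \emph{floats at density $\delta$} if, whenever $K\cap\{x\cdot\xi>r\}$ has volume $\delta|K|$, the vector from the centroid of $K$ to the centroid of this part is parallel to $\xi$.
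\end{definition}

Thus ``floats'' will always mean ``floats in equilibrium in every position''. The centroid of $K$ lies on the segment joining the centroids of its wet and dry parts. Hence floating at densities $\delta$ and $1-\delta$ are equivalent.

For a bounded measurable function $f$ with compact support, set
\[
U_f(\xi,r)=\int (x\cdot\xi-r)_+\,f(x)\,\d x,\qquad
V_f(\xi,r)=\int_{x\cdot\xi>r}f(x)\,\d x=-\partial_rU_f(\xi,r).
\]
We call $U_f$ the \emph{potential} of $f$. When $f$ is the indicator function $\chi_K$ we write $U_K$ and $V_K$.

\begin{lemma}\label{lemma:float}
Let $K$ be a solid with centroid at the origin. Suppose that, for some $r$, the function $U_K(\cdot,r)$ is constant on $S^{n-1}$ and $V_K(\cdot,r)\equiv\delta|K|$, where $0<\delta<1$. Then $K$ floats at density $\delta$.
\end{lemma}

\begin{proof}
The formula for $U_K(\xi,r)$ defines a $C^1$ function of $\xi\in\R^n\setminus\{0\}$. Its gradient is $\int_{K\cap\{x\cdot\xi>r\}}x\,\d x$. Since the function is constant on the unit sphere, this gradient is parallel to $\xi$.
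\end{proof}

\subsection{Functions that the water does not detect}

Fix \emph{levels} $r_1,\dots,r_m>0$. Let $E=x\cdot\nabla$ be the Euler operator, and put
\[
D_k^r=r^2\Delta-(E+k)(E+k-1).
\]
Let $s_0,\dots,s_{2m-1}$ be the list of the levels, each taken twice. Define
\[
L=D_{4m-2}^{s_{2m-1}}\cdots D_2^{s_1}D_0^{s_0},
\]
and let $Q$ be the formal adjoint of $L$. Both operators have order $d=4m$ and principal symbol
\begin{equation}\label{eq:symbol}
\prod_{j=1}^m\left(r_j^2|\eta|^2-(x\cdot\eta)^2\right)^2 .
\end{equation}
We also fix radii $\rho_1>\rho_0>\max r_j$ and set
\[
A=\{\rho_0<|x|<\rho_1\},\qquad \NN=\{Q\psi\mid\psi\in C_c^\infty(A)\}.
\]

\begin{prop}\label{prop:null}
If $h\in\NN$, then
\[
\int h\,\d x=0,\qquad \int x\,h\,\d x=0,\qquad U_h(\xi,r_j)=V_h(\xi,r_j)=0
\]
for all $\xi\in S^{n-1}$ and all $j$.
\end{prop}

\begin{proof}
On distributions of the form $F(p)$, with $p=x\cdot\xi$, one has $\Delta=\partial_p^2$ and $E=p\,\partial_p$. Hence
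\[
D_k^rF=(r^2-p^2)F''-2kpF'-k(k-1)F .
\]
By the Leibniz rule, $D_k^r\,\partial_p^kG=\partial_p^k\left[(r^2-p^2)G''\right]$ for every distribution $G$ of one variable. Applying this to the factors of $L$ in turn, we get
\[
LF=\partial_p^{4m-2}\Big[\prod_{j=1}^m(r_j^2-p^2)^2\;F''\Big].
\]
Let $F$ be $1$, $p$, $(p-r_j)_+$, or the indicator function of $p>r_j$. Then $F''$ is zero, the Dirac mass at $r_j$, or its derivative. The product has a double zero at $r_j$, so $LF=0$ in all four cases. Therefore $\int F(x\cdot\xi)\,Q\psi\,\d x=0$.
\end{proof}

\subsection{Angular oscillations}

We write $x=\rho\theta$, with $\rho=|x|$ and $\theta=(\theta_1,\dots,\theta_n)\in S^{n-1}$. The next statement says that a function oscillating rapidly in an angular direction is very close to $\NN$.

\begin{prop}\label{prop:osc}
Fix an index $i$ and a compact set $Z\subset A$ on which $|\theta_i|<1$. Let $F(x,y)$ be a smooth function on $\R^n\times(\R/2\Z)$ that vanishes for $x\notin Z$ and has mean zero in $y$. Then, for each integer $N\ge1$, there are $\psi_\lambda,e_\lambda\in C_c^\infty(A)$ with
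\[
F(x,\lambda\theta_i)=Q\psi_\lambda+e_\lambda
\]
such that, as $\lambda\to\infty$, one has $\|\psi_\lambda\|_{C^0}\to0$ and $\|e_\lambda\|_{C^k}=O(\lambda^{k-N})$ for every $k$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the space of all functions $F$ as in the statement. By the chain rule, for $\Psi\in\mathcal F$,
\[
Q\left[\Psi(x,\lambda\theta_i)\right]
=\Big(\lambda^d\sigma\,\partial_y^d\Psi+\sum_{j<d}\lambda^jQ_j\partial_y^j\Psi\Big)(x,\lambda\theta_i).
\]
Here the $Q_j$ are differential operators in $x$, independent of $y$ and $\lambda$, and $\sigma(x)$ is the value of \eqref{eq:symbol} at $\eta=\nabla\theta_i$. Since $x\cdot\nabla\theta_i=0$, we have $\sigma=\prod_j r_j^4|\nabla\theta_i|^4$, which is positive on $Z$.

It follows that $T=\sigma\partial_y^d$ is a bijection of $\mathcal F$. The operator in the parentheses has the form $\lambda^d(T-\lambda^{-1}P_\lambda)$, where $P_\lambda$ preserves $\mathcal F$ and is a polynomial in $1/\lambda$. Put
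\[
\Psi=\lambda^{-d}\,T^{-1}\sum_{j=0}^{N-1}\lambda^{-j}(P_\lambda T^{-1})^jF,
\qquad G=(P_\lambda T^{-1})^NF .
\]
Then $\lambda^d(T-\lambda^{-1}P_\lambda)\Psi=F-\lambda^{-N}G$. The functions $\lambda^d\Psi$ and $G$ are polynomials in $1/\lambda$ with coefficients in $\mathcal F$. So we may take $\psi_\lambda=\Psi(x,\lambda\theta_i)$ and $e_\lambda=\lambda^{-N}G(x,\lambda\theta_i)$.
\end{proof}

\section{Star bodies that float in several liquids}\label{sec:flex}

\subsection{Porous star bodies}

We keep the levels $r_j$ and the shell $A$ of the previous section.

\begin{definition}
A \emph{profile} is a function $f\in C^\infty(\R^n)$ for which there are continuous functions $a,b$ on $S^{n-1}$, with $\rho_0<a<b<\rho_1$, such that
\[
f(\rho\theta)=1\ \text{ for }\rho\le a(\theta),\qquad
f(\rho\theta)=0\ \text{ for }\rho\ge b(\theta),
\]
and $\partial_\rho f<0$ for $a(\theta)<\rho<b(\theta)$. The set $\{a(\theta)\le\rho\le b(\theta)\}$ is the \emph{layer} of $f$, and $b(\theta)-a(\theta)$ is its \emph{thickness} in the direction $\theta$.
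\end{definition}

One may think of $f(x)$ as the proportion of space near $x$ that is filled by the solid. The following theorem replaces a porous body by a genuine one, without any change in its behavior at the given levels.

\begin{theorem}\label{thm:h}
Let $f$ be a profile with layer $a\le\rho\le b$. Let $\varphi_1,\dots,\varphi_l\in C_c^\infty(\R^n)$ and $\beta>0$. Then there is a star body $K$, with radial function between $a$ and $b$, such that
\begin{enumerate}
\item $|K|=\int f\,\d x$ and $\int_Kx\,\d x=\int xf\,\d x$;
\item $U_K(\xi,r_j)=U_f(\xi,r_j)$ and $V_K(\xi,r_j)=V_f(\xi,r_j)$ for all $\xi$ and $j$;
\item $\left|\int(\chi_K-f)\varphi_k\,\d x\right|<\beta$ for $k=1,\dots,l$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. We replace the layer of $f$ by a much thinner layer that zigzags rapidly between its inner and outer surfaces, in such a way that the local average of the profile is unchanged. By Proposition \ref{prop:osc}, the change belongs to $\NN$ up to a tiny error. We compensate for the error inside the new layer, and repeat.

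The compensation is provided by the next proposition. Fix a smooth function $\zeta$ on $\R$ with $\zeta(s)=0$ for $s\le1/3$ and $\zeta(s)=1$ for $s\ge2/3$.

\begin{prop}\label{prop:sweep}
There are constants $C$ and $\nu$, depending only on $Q$ and $A$, with the following property. For every profile $g$ and every $e\in C_c^\infty(A)$ there is a smooth function $h$, supported in $\{1/3\le g\le2/3\}$, such that
\[
e+h\in\NN,\qquad \|h\|_{C^1}\le C\,\|\zeta\circ g\|_{C^{d+1}}\,\|e\|_{C^\nu}.
\]
\end{prop}

The proof is in Appendix \ref{app}. What matters is that $C$ and $\nu$ do not depend on the shape of the layer of $g$.

\subsection{Making the layer thinner}

We begin with a one-dimensional model of the zigzag. Choose a smooth even function $\kappa$, positive on $(-1,1)$ and zero elsewhere, with $\sum_{j\in\Z}\kappa(z-j)=1$. For $0<\eps\le2$ and $0\le s\le1$, put
\[
k_\eps(y)=\frac1\eps\sum_{j\in\Z}\kappa\Big(\frac{y-2j}{\eps}\Big),\qquad
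\Theta_\eps(s,y)=\int_{y-s}^{y+s}k_\eps(z)\,\d z .
\]
The function $\Theta$ is smooth in $(\eps,s,y)$ and has period $2$ in $y$. Let $\langle y\rangle\in[0,1]$ be the distance from $y$ to $2\Z$, and set
\[
s_-=\max\{0,\langle y\rangle-\eps\},\qquad s_+=\min\{1,\langle y\rangle+\eps\}.
\]

\begin{lemma}\label{lemma:theta}
The function $\Theta$ has the following properties.
\begin{enumerate}
\item The mean of $\Theta_\eps(s,y)$ in $y$ equals $s$.
\item $\Theta_2(s,y)=s$.
\item $\Theta_\eps(s,y)=0$ for $s\le s_-$, $\ \Theta_\eps(s,y)=1$ for $s\ge s_+$, and $\partial_s\Theta_\eps(s,y)>0$ for $s_-<s<s_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral of $k_\eps$ over a period is $\int\kappa=1$. This gives the first item, and also $\Theta_\eps(1,y)=1$. The second item holds because $k_2\equiv1/2$.

For the third, note that $k_\eps(z)>0$ exactly when $\langle z\rangle<\eps$. The smaller of $\langle y+s\rangle$ and $\langle y-s\rangle$ is $|s-\langle y\rangle|$. Hence $\partial_s\Theta_\eps=k_\eps(y+s)+k_\eps(y-s)$ is positive if $|s-\langle y\rangle|<\eps$, and zero otherwise. It remains to use $\Theta_\eps(0,y)=0$ and $\Theta_\eps(1,y)=1$.
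\end{proof}

\begin{prop}\label{prop:step}
Let $f$ be a profile, let $i\in\{1,2\}$, and let $\tau>0$. For all large $\lambda$ there is a profile $f_\lambda$ such that
\begin{enumerate}
\item $f_\lambda-f\in\NN$;
\item the layer of $f_\lambda$ is contained in that of $f$, and has thickness at most $\tau$ in all directions with $|\theta_i|\le3/4$;
\item $f_\lambda\to f$ in the sense of distributions as $\lambda\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\rho\theta\mapsto(\theta,f(\rho\theta))$ is a continuous bijection from the layer of $f$ onto $S^{n-1}\times[0,1]$. By compactness it is a homeomorphism. Write its inverse as $\rho=q(\theta,s)$. Choose $\eps_0\in(0,2)$ so that
\[
|q(\theta,s)-q(\theta,s')|\le\tau\quad\text{whenever }|s-s'|\le2\eps_0 .
\]
Choose a smooth function $\eps:S^{n-1}\to[\eps_0,2]$, equal to $\eps_0$ where $|\theta_i|\le3/4$ and to $2$ where $|\theta_i|\ge9/10$. Define
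\[
G(x,y)=\Theta_{\eps(\theta)}(f(x),y),\qquad g_\lambda(x)=G(x,\lambda\theta_i).
\]
These functions equal $1$ near the origin, so they are smooth on all of $\R^n$.

By item 3 of Lemma \ref{lemma:theta}, $g_\lambda$ is a profile. Its layer is
\[
q(\theta,s_+)\le\rho\le q(\theta,s_-),
\]
where $s_\pm$ are evaluated at $\eps=\eps(\theta)$ and $y=\lambda\theta_i$, and so depend continuously on $\theta$. Since $s_+-s_-\le2\eps(\theta)$, this layer satisfies item 2 of the proposition.

The set of $(x,y)$ with $1/3\le G\le2/3$ is compact. On this set $s_-<f(x)<s_+$, and therefore $\partial_\rho G=\partial_s\Theta\cdot\partial_\rho f<0$. The phase $\lambda\theta_i$ does not depend on $\rho$. Hence there is $c>0$, independent of $\lambda$, such that
\begin{equation}\label{eq:slope}
\partial_\rho g_\lambda\le-c\quad\text{on }\{1/3\le g_\lambda\le2/3\}.
\end{equation}

Now let $F=G-f$. By Lemma \ref{lemma:theta}, it has mean zero in $y$, and it vanishes outside the layer of $f$ and where $|\theta_i|\ge9/10$. Proposition \ref{prop:osc}, with $N=\nu+d+2$, gives
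\[
g_\lambda-f=Q\psi_\lambda+e_\lambda,\qquad \|e_\lambda\|_{C^\nu}=O(\lambda^{-d-2}).
\]
Apply Proposition \ref{prop:sweep} to $g_\lambda$ and $e_\lambda$. Since $\|\zeta\circ g_\lambda\|_{C^{d+1}}=O(\lambda^{d+1})$, we obtain $h_\lambda$, supported in $\{1/3\le g_\lambda\le2/3\}$, with
\[
e_\lambda+h_\lambda\in\NN,\qquad \|h_\lambda\|_{C^1}=O(\lambda^{-1}).
\]

Set $f_\lambda=g_\lambda+h_\lambda$. By \eqref{eq:slope}, for large $\lambda$ this is a profile with the same layer as $g_\lambda$. Moreover,
\[
f_\lambda-f=Q\psi_\lambda+(e_\lambda+h_\lambda)\in\NN .
\]
Item 3 follows from this formula, because $\psi_\lambda$, $e_\lambda$ and $h_\lambda$ tend to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Starting from $f_0=f$, construct profiles $f_1,f_2,\dots$ by Proposition \ref{prop:step}, using $i=1$ and $i=2$ alternately. At step $p$ take $\tau=2^{-p}$, and take $\lambda$ so large that
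\[
\Big|\int(f_p-f_{p-1})\varphi_k\,\d x\Big|<2^{-p}\beta,\qquad k=1,\dots,l.
\]
The layers $a_p\le\rho\le b_p$ are nested. Every unit vector satisfies $|\theta_1|\le3/4$ or $|\theta_2|\le3/4$, so $b_{p+1}-a_{p+1}\le2^{-p}$ in all directions. Thus $a_p$ and $b_p$ converge uniformly to one continuous function $R$, with $a\le R\le b$.

Let $K$ be the star body with radial function $R$. The functions $f_p$ take values in $[0,1]$ and agree with $\chi_K$ outside their layers, so $f_p\to\chi_K$ in $L^1$. Since $f_p-f\in\NN$, items 1 and 2 follow from Proposition \ref{prop:null}. Item 3 follows by summing the displayed inequalities.
\end{proof}

\subsection{Prescribing the shape and the densities}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\delta_1,\dots,\delta_m\in(0,1)\setminus\{1/2\}$. Let $S\subset\R^n$ be a star body, let $B$ be a closed ball centered at the origin and contained in the interior of $S$, and let $\alpha>0$. Then there is a star body $K$ that floats at each of the densities $\delta_1,\dots,\delta_m$, such that $B\subset K\subset S$ and every point of $S$ is within distance $\alpha$ of $K$.
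\end{theorem}

\begin{proof}
We may assume that all $\delta_j<1/2$ and that $B$ is the unit ball. After approximating $S$ from inside, we may also assume that its radial function $b>1$ is smooth.

Choose $\tau>0$ with $1+\tau<\min b$ and $(1+\tau)^n-1<\min\delta_j$. Let $f_0$ be a smooth function of $\rho$ alone, equal to $1$ for $\rho\le1$ and to $0$ for $\rho\ge1+\tau$, with negative derivative in between. The ratio $V_{f_0}(\xi,r)/\int f_0$ is independent of $\xi$ and continuous in $r$. It equals $1/2$ at $r=0$ and is less than $\min\delta_j$ at $r=1$. Hence it equals $\delta_j$ at some level $r_j\in(0,1)$. We use these levels, and a shell $A$ with $\max r_j<\rho_0<1$ and $\rho_1>\max b$.

Next we spread $f_0$ over $S$. Let $f_1$ be a profile with layer $1\le\rho\le b$. Proposition \ref{prop:sweep}, applied to $g=f_0$ and $e=f_1-f_0$, gives a function $h$ with $f_1-f_0+h\in\NN$. For $0<t<1$, put
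\[
f=(1-t)f_0+tf_1+th .
\]
Then $f-f_0\in\NN$. On the compact support of $h$ we have $\partial_\rho f_0<0$. Therefore, for small $t$, the function $f$ is a profile with layer $1\le\rho\le b$. In particular, it is positive in the interior of $S$.

Choose finitely many points in the interior of $S$ so that the balls of radius $\alpha/2$ about them cover $S$. For each of these balls choose a function $\varphi_k\in C_c^\infty$, supported in it, with $\int f\varphi_k=1$. Let $K$ be the star body given by Theorem \ref{thm:h} with $\beta=1$. Then $B\subset K\subset S$. Also $\int_K\varphi_k>0$, so $K$ meets each of the balls, and every point of $S$ is within $\alpha$ of $K$.

By Theorem \ref{thm:h} and Proposition \ref{prop:null}, $K$ has the same volume, the same first moment, and the same functions $U(\cdot,r_j)$ and $V(\cdot,r_j)$ as the spherically symmetric function $f_0$. By Lemma \ref{lemma:float}, it floats at each density $\delta_j$.
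\end{proof}

\begin{cor}
For every finite set of densities other than $1/2$ there are star bodies, with radial function arbitrarily close to $1$ in the uniform norm, that float at all these densities and have no nontrivial symmetry.
\end{cor}

\begin{proof}
Take $S$ close to the unit ball and preserved by no orthogonal map other than the identity. Take $B$ close to the unit ball too, and apply Theorem \ref{thm:main} with $\alpha\to0$. A symmetry of $K$ fixes its centroid, which is the origin. Every nontrivial subgroup of $\mathrm O(n)$ contains an element at distance at least $1$ from the identity in the operator norm. If the bodies $K$ had nontrivial symmetries along a sequence $\alpha\to0$, a limit of such elements would be a nontrivial symmetry of $S$.
\end{proof}

\begin{rmrk}
In Theorem \ref{thm:main} most of the volume of $K$ may lie in $B$; the rest of $S$ is reached by thin fins. Some such feature is unavoidable, since floating at a given density is preserved under $L^1$ limits of uniformly bounded solids.
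\end{rmrk}

\section{Infinitely many liquids}\label{sec:rigid}

\subsection{Intervals of densities}

In Section \ref{sec:flex} we chose the water planes to be tangent to concentric spheres. For an interval of densities this is forced. The proof uses the support function of the surface of centers of buoyancy, as in \cite{HSW,FSWZ}.

\begin{lemma}\label{lemma:interval}
Let a solid $K$, with centroid at the origin, float at all densities in an open interval $I\subset(0,1)$. Then
\[
J=\{r\mid V_K(\xi,r)/|K|\in I\}
\]
is a nonempty open interval that does not depend on $\xi$, and $U_K(\cdot,r)$ is constant for each $r\in J$. If $1/2\in I$, then $0\in J$.
\end{lemma}

\begin{proof}
Let $H(\xi,v)$ be the maximum of $\int_Wx\cdot\xi\,\d x$ over the sets $W\subset K$ of volume $v$. It is attained when $W$ is the part of $K$ cut off by a half-space $x\cdot\xi>r$. As a function of $\xi\in\R^n$, $H$ is convex and homogeneous, and $\int_Wx\,\d x$ is a subgradient. If $v/|K|\in I$, this vector is parallel to $\xi$. So the Lipschitz function $H(\cdot,v)$ on the sphere has zero derivative almost everywhere, and is constant.

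From the definitions,
\begin{equation}\label{eq:legendre}
H(\xi,v)-rv\le U_K(\xi,r),\quad\text{with equality exactly when }v=V_K(\xi,r).
\end{equation}
In particular, $H(\xi,\cdot)$ is a minimum of affine functions, and so is concave.

Suppose that $v=V_K(\xi_0,r)$ and $v/|K|\in I$. Then $v$ maximizes the function $w\mapsto H(\xi_0,w)-rw$. Near $v$, this function does not change if $\xi_0$ is replaced by another unit vector $\xi$. By concavity, $v$ is a global maximum point for $\xi$ as well. Now \eqref{eq:legendre} gives $U_K(\xi,r)=U_K(\xi_0,r)$ and $V_K(\xi,r)=v$.

The set $J$ is a nonempty open interval because $V_K(\xi,\cdot)$ is continuous and monotone. Finally, $V_K(\xi,r)=|K|/2$ implies $V_K(-\xi,-r)=|K|/2$. So, if $1/2\in I$, the interval $J$ contains a pair $\pm r$, and hence contains $0$.
\end{proof}

\subsection{Star bodies}

The bodies of Theorem \ref{thm:main} have constant potential at finitely many levels, all smaller than the radius of the ball $B$. Infinitely many such levels are impossible.

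\begin{theorem}\label{thm:infinite}
Let a star body $K$ contain the ball $B$ of radius $\rho_0$ centered at the origin. Suppose that $U_K(\cdot,r)$ is constant for infinitely many $r$ in a compact subinterval of $(-\rho_0,\rho_0)$. Then $K$ is a ball.
\end{theorem}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $l\ge1$. By the Funk--Hecke formula \cite[\S3.4]{Gr},
\[
\int_{S^{n-1}}(\theta\cdot\xi-s)_+Y(\xi)\,\d\xi=\mu_l(s)Y(\theta),
\]
where, for $|s|<1$, the second derivative $\mu_l''(s)$ is a polynomial multiplied by $(1-s^2)^{(n-3)/2}$. Thus $\mu_l$ extends holomorphically to the unit disc. The potential of $B$ does not depend on $\xi$, so
\[
\int_{S^{n-1}}U_K(\xi,r)Y(\xi)\,\d\xi=\int_{K\setminus B}\rho\,\mu_l(r/\rho)\,Y(\theta)\,\d x .
\]
The right hand side is analytic for $|r|<\rho_0$, and its zeros have an accumulation point there. So it vanishes identically. As $Y$ is arbitrary, $U_K(\cdot,r)$ is constant for all $|r|<\rho_0$.

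In particular, in terms of the radial function $R$ of $K$, the integrals
\[
nV_K(\xi,0)=\int_{\theta\cdot\xi>0}R^n\,\d\theta,\qquad
(n+1)U_K(\xi,0)=\int(\theta\cdot\xi)_+R^{n+1}\,\d\theta
\]
do not depend on $\xi$. As in \cite{Sc,Fa}, we finish with two classical facts about continuous functions on the sphere \cite[\S3.4]{Gr}. A function with equal integrals over all hemispheres is even. An even function whose integral against $|\theta\cdot\xi|$ is independent of $\xi$ is constant. The first fact shows that $R$ is even, and the second then shows that $R$ is constant.
\end{proof}

\begin{cor}
A convex body that floats at all densities in an open interval is a ball.
\end{cor}

\begin{proof}
Place the centroid at the origin, and let $J$ be as in Lemma \ref{lemma:interval}. For $r\in J$, every plane $x\cdot\xi=r$ meets the interior of $K$. So the support function of $K$ exceeds $|r|$ in all directions, and $K$ contains the ball of radius $\sup_{r\in J}|r|$. Theorem \ref{thm:infinite} applies.
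\end{proof}

\subsection{Arbitrary solids in even dimensions}

We now allow cavities and several components. The hollowed ball of the introduction shows that intervals of densities away from $1/2$ cannot force symmetry. For an interval about $1/2$ the answer depends on the parity of the dimension. Such a dependence is familiar from the interior problem of tomography \cite{Nat}.

\begin{theorem}\label{thm:even}
Let $n$ be even. A solid in $\R^n$ that floats at all densities in a neighborhood of $1/2$ is invariant, up to sets of measure zero, under all rotations about its centroid.
\end{theorem}

\begin{proof}
Place the centroid at the origin, let $K'$ be a rotated copy of the solid $K$, and put $h=\chi_K-\chi_{K'}$. By Lemma \ref{lemma:interval}, there is $r_0>0$ such that $U_h(\xi,r)=0$ for all $\xi$ and all $|r|<r_0$. Let $B=\{|x|<r_0\}$. Setting $r=x\cdot\xi$ and averaging over $\xi$, we find that $h*|x|$ vanishes in $B$. Applying the Laplacian, we get
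\begin{equation}\label{eq:riesz}
G:=h*|x|^{-1}=0\quad\text{in }B .
\end{equation}

We first show that $h=0$ in $B$. For $\varphi\in C_c^\infty(B)$ put $\tilde\varphi=\Delta^{n/2}(\varphi*|x|^{1-n})$. This function is smooth. Outside the support of $\varphi$ it is a fixed multiple of $\varphi*|x|^{1-2n}$, so it is integrable. The Fourier transforms of $|x|^{1-n}$ and $|x|^{-1}$ are nonzero multiples of $|\eta|^{-1}$ and $|\eta|^{1-n}$. Hence $\varphi=c\,\tilde\varphi*|x|^{-1}$, with $c$ independent of $\varphi$. By \eqref{eq:riesz},
\[
\int h\varphi\,\d x=c\int G\tilde\varphi\,\d x
=c'\int\varphi(x)\int_{y\notin B}\frac{G(y)\,\d y}{|x-y|^{2n-1}}\,\d x .
\]
Since $G$ is bounded, the inner integral is an analytic function of $x\in B$. So $h$ agrees almost everywhere in $B$ with an analytic function. But $h$ takes integer values, and so it is constant in $B$. Its integral over $B$ is zero, and therefore the constant is zero.

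The rest is the uniqueness argument for Riesz potentials \cite{Ri}, in the form given in \cite{IM}. Let $\mathcal K$ be the space of smooth functions $k$ on $\R^n\setminus\{0\}$ such that $\int h(y)k(y-x)\,\d y=0$ for all $x\in B$. Because $h=0$ in $B$, these integrals make sense and $\mathcal K$ is closed under differentiation. By \eqref{eq:riesz}, it contains $|y|^{-1}$. Now
\[
\Delta|y|^{-a}=a(a+2-n)|y|^{-a-2},
\]
and the coefficient is nonzero for odd $a$, since $n$ is even. So $\mathcal K$ contains $|y|^{-a}$ for all odd $a\ge1$. The identity
\[
\partial_i\left(y^\gamma|y|^{-a}\right)=(\partial_iy^\gamma)|y|^{-a}-a\,y_iy^\gamma|y|^{-a-2}
\]
shows, by induction on the degree $|\gamma|$ of the monomial $y^\gamma$, that $\mathcal K$ contains $y^\gamma|y|^{-a}$ for all odd $a\ge2|\gamma|+1$.

Taking $x=0$, we see that $h(y)/|y|$ is orthogonal to all polynomials in $y/|y|^2$. By the Stone--Weierstrass theorem, these polynomials are dense in the continuous functions on a compact shell containing the support of $h$. Hence $h=0$ almost everywhere.
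\end{proof}

\section{Case study: eccentric shells}\label{sec:shells}

In $\R^3$, all planes that meet the cavity of a spherical shell cut the shell in annuli of the same area. This is a form of Archimedes' theorem on the sphere and the cylinder. As a result, moving the center of a shell changes its potential only by a quadratic polynomial in $\xi$, and the changes due to several shells can cancel. The same happens, with polynomials of higher degree, in every odd dimension.

\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd and let $0<\delta_0<1/2$. There is a solid in $\R^n$ with no nontrivial symmetry that floats at all densities in $[\delta_0,1-\delta_0]$. It is a union of finitely many disjoint nested shells, each bounded by two concentric spheres.
\end{theorem}

\begin{proof}
The projection to a line of the area measure of a sphere of radius $\rho$ has density proportional to $\rho(\rho^2-p^2)^{(n-3)/2}$, where $p$ is measured from the center. For odd $n$ this is a polynomial. Integrating twice and using homogeneity, we find that the potential of the sphere of radius $\rho$ with center $c$ is
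\begin{equation}\label{eq:sphere}
\sum_{j=0}^{n-1}a_j\,\rho^{n-j}(c\cdot\xi-r)^j\qquad\text{for }|c\cdot\xi-r|<\rho,
\end{equation}
with constants $a_j$ depending only on $n$.

Fix a small $\tau>0$. For $\rho\in(1,1+\tau)$ and $\gamma\in S^{n-1}$, let $\Phi(\rho,\gamma)$ be the array of functions
\[
\xi\mapsto\rho^k\left[(\gamma\cdot\xi)^l-m_l\right],\qquad 1\le k,l\le n-1,
\]
where $m_l$ is the mean of $(\gamma\cdot\xi)^l$ over the sphere. The values of $\Phi$ span a finite-dimensional space $\mathcal V$, and the mean of $\Phi$ over $(\rho,\gamma)$ is zero. So every nonzero linear functional on $\mathcal V$ takes both signs on the image of $\Phi$. It follows that $0$ is an interior point of the convex hull of finitely many values $\Phi(t_i,\gamma_i)$, $i=1,\dots,N$. This property persists if we add more points or move the points slightly. We may therefore assume that the $t_i$ are distinct and that the $\gamma_i$ affinely span $\R^n$.

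Consider the map to $\mathcal V$, defined near $0\in\R^N$ by
\[
w\mapsto\sum_{i=1}^N\int_{t_i}^{t_i+w_i}\Phi(\rho,\gamma_i)\,\d\rho .
\]
Its differential at $0$ is onto, and the kernel contains a vector with positive entries. By the implicit function theorem, the map has arbitrarily small zeros with all $w_i>0$. Fix one for which the intervals $[t_i,t_i+w_i]$ are disjoint and lie in $(1,1+\tau)$. For small $\eps\in(0,\tau)$, the shells
\[
t_i\le|x-\eps\gamma_i|\le t_i+w_i
\]
are disjoint and nested. Let $K$ be their union.

By the choice of $w$, each of the sums
\[
\sum_i(\eps\gamma_i\cdot\xi)^l\int_{t_i}^{t_i+w_i}\rho^k\,\d\rho,\qquad 1\le k,l\le n-1,
\]
is independent of $\xi\in S^{n-1}$. For $k=n-1$ and $l=1$, this says that the centroid of $K$ is the origin. Expanding \eqref{eq:sphere} in powers of $c\cdot\xi$, we see that $U_K(\xi,r)$ is independent of $\xi$ for $|r|<1-\tau$. Then so is $V_K=-\partial_rU_K$. By Lemma \ref{lemma:float}, $K$ floats at all the densities $V_K(\xi,r)/|K|$ with $|r|<1-\tau$.

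The solid $K$ is made of spheres with radii in $(1,1+\tau)$ and centers within $\tau$ of the origin. The proportion of such a sphere lying in the half-space $x\cdot\xi>1-\tau$ tends to zero uniformly as $\tau\to0$. So, for small $\tau$, the densities above cover $[\delta_0,1-\delta_0]$.

Finally, the boundary spheres of $K$ have distinct radii. A symmetry of $K$ therefore fixes all the centers $\eps\gamma_i$, and so it is the identity.
\end{proof}

\begin{rmrk}
For $n=3$ the conditions that are really needed are easy to list. Let the $i$th shell have center $c_i$ and volume $M_i$, and let $A_i$ be the area of its equatorial section. Formula \eqref{eq:sphere} shows that it suffices to have
\[
\sum M_ic_i=0,\qquad \sum A_ic_i=0,\qquad \sum A_i\,c_i\otimes c_i=\mathrm{const}\cdot\mathrm{Id}.
\]
\end{rmrk}

\appendix

\section{Proof of Proposition \ref{prop:sweep}}\label{app}

We solve $Qw=e$ twice, starting from the inner and from the outer boundary of $A$, and pass from one solution to the other across the layer of $g$. This is the standard cutoff argument for hyperbolic equations. The only point to notice is that the layer need not be spacelike.

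\medskip\noindent{\bf Step 1.}
The adjoint of $E$ is $-E-n$. So $Q$ is a product of operators of the form
\[
P=r^2\Delta-(E+n-k)(E+n-k+1),\qquad 0<r<\rho_0 .
\]
In polar coordinates, the equation $Pw=e$ on $\overline A$ reads
\begin{equation}\label{eq:hyp}
w_{\rho\rho}-c_2(\rho)\Delta_{S}w+c_1(\rho)w_\rho+c_0(\rho)w=\tilde e,
\end{equation}
where $\Delta_S$ is the Laplacian of the sphere, $c_0$ and $c_1$ are smooth, and
\[
c_2=\frac{r^2}{\rho^2(\rho^2-r^2)}>0,\qquad \tilde e=\frac{e}{r^2-\rho^2}.
\]
This is a wave equation with time $\rho\in[\rho_0,\rho_1]$. We solve it for $e\in C^\infty(\overline A)$, with zero Cauchy data at either end of the interval.

To do so, expand in orthonormal spherical harmonics. The coefficient $u(\rho)$ of a harmonic with eigenvalue $-\mu$ satisfies
\[
u''+\mu c_2u+c_1u'+c_0u=v,
\]
where $v$ is the corresponding coefficient of $\tilde e$. The energy $\mathcal E=(u')^2+(1+\mu c_2)u^2$ satisfies $|\mathcal E'|\le C(\mathcal E+v^2)$, with $C$ independent of $\mu$. By Gronwall's inequality, $\mathcal E\le C'\int v^2\,\d\rho$.

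Multiply this estimate by $(1+\mu)^s$ and sum over the harmonics. This bounds all Sobolev norms of $w$ and $w_\rho$ on the spheres $\rho=\mathrm{const}$. Higher derivatives in $\rho$ are then bounded by means of \eqref{eq:hyp}. Thus $w$ is smooth, and for every $j$ there are $j'$ and $C_j$ such that $\|w\|_{C^j}\le C_j\|e\|_{C^{j'}}$. If $e$ vanishes near the initial sphere, so does $w$.

\medskip\noindent{\bf Step 2.}
Let $e\in C_c^\infty(A)$. Applying Step 1 to the factors of $Q$ in turn, we obtain $w_0,w_1\in C^\infty(\overline A)$ such that $w_0$ vanishes near $\rho=\rho_0$, $w_1$ vanishes near $\rho=\rho_1$, and
\[
Qw_0=Qw_1=e,\qquad \|w_0\|_{C^d}+\|w_1\|_{C^d}\le C\|e\|_{C^\nu}.
\]
The constants $C$ and $\nu$ depend only on $Q$ and $A$.

\medskip\noindent{\bf Step 3.}
Put $z=\zeta\circ g$ and $w=zw_0+(1-z)w_1$. We have $z=1$ near $\rho=\rho_0$ and $z=0$ near $\rho=\rho_1$, so $w\in C_c^\infty(A)$. Since $Q(w_0-w_1)=0$,
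\[
Qw=e+h,\qquad\text{where } h=[Q,z](w_0-w_1).
\]
Thus $e+h\in\NN$. The commutator $[Q,z]$ is a differential operator of order at most $d-1$. Its coefficients are combinations, with fixed smooth coefficients, of the derivatives of $z$ of orders $1$ to $d$. These derivatives vanish outside $\{1/3\le g\le2/3\}$, and so does $h$. Finally,
\[
\|h\|_{C^1}\le C\|z\|_{C^{d+1}}\|w_0-w_1\|_{C^d},
\]
and Step 2 gives the required estimate. \qed

\end{document}
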